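\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\VV}{\mathbb V}
\newcommand{\T}{\mathcal T}
\newcommand{\I}{\mathcal I}
\newcommand{\W}{\mathcal W}
\newcommand{\Mh}{\widehat M}
\renewcommand{\k}{\kappa}
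\newcommand{\term}[1]{\textbf{\emph{#1}}}

\title{Toric splitting of vertically parametrized systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how many cosets the zero set of a locally toric vertically parametrized system can have, independently of the exponents. Fixing the absolute values of the parameters and rotating their phases groups the complex zeros into connected clusters. We prove that the number of bounded clusters never exceeds an invariant of the matroid of the coefficient matrix, and that a bounded cluster without degenerate zeros has the same complex, real and positive root counts as one binomial system. This gives a sharp bound on the number of positive cosets on the whole complement of the amoeba of the discriminant, including parameter regions that tropical degenerations do not reach. For $n$ equations in $n$ variables with $m$ terms, the bound is $\binom{m-1}{n}$. We draw consequences for reaction networks, and also prove a conjecture of Feliu and Henriksson on intermediates.
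\end{abstract}

\maketitle

\section{Introduction}

The steady states of a mass-action reaction network are the zeros of a \term{vertically parametrized system}
\[F=C(\k\circ x^M),\qquad C\in\RR^{s\times m},\quad M\in\ZZ^{n\times m},\]
with parameters $\k$ and variables $x$, where $\circ$ is the componentwise product and $\rk(C)=s$. Feliu and Henriksson \cite{FH} determined the largest torus $\T_A$ that leaves all zero sets of $F$ invariant, and characterized when the generic zero set is a finite union of $\T_A$-cosets. In that case $F$ is called \term{generically locally toric}. What remains is to count the cosets in the positive orthant. Mixed volumes bound this number, but they grow with the exponents.

Bounds that do not depend on the exponents are the subject of fewnomial theory \cite{Kho}. A system of $n$ equations in $n$ variables with $n+k+1$ monomials has $O(2^{\binom k2}n^k)$ nondegenerate positive zeros \cite{BS,WW}, and it can have $\binom{n+k}{n}$ \cite{Bih26,WW}. Kushnirenko conjectured the bound $\prod_i(m_i-1)$ when the $i$th equation has $m_i$ terms. Neither of the last two numbers is an upper bound in general: two trinomials can have five positive zeros \cite{Haas}, and for $n=k=2$ the maximum is eight \cite{WW}.

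In this paper we give a condition on $\k$ under which both numbers are correct, and we explain them by the topology of a hyperplane arrangement.

\begin{example}\label{ex:running}
We will illustrate the results with
\[F=\begin{bmatrix}\k_1+\k_2x_1^2x_2^{-2}-\k_3x_1\\ 10\k_1+\k_2x_1^2x_2^{-2}-\k_4x_2\end{bmatrix}.\]
With $z=\k_2x_1^2/(\k_1x_2^2)$ and $\tau=\k_2\k_4^2/(\k_1\k_3^2)$, the zeros of $F_\k$ correspond to the solutions of
\[\Phi(z):=\frac{z(10+z)^2}{(1+z)^2}=\tau .\]
The nonzero critical values are $\Phi(2)=32$ and $\Phi(5)=125/4$. There are three positive zeros when $125/4<\tau<32$, but only one when $\tau$ is very small or very large.
\end{example}

For $r\in\RR^m_{>0}$, consider the \term{phase torus} $S_r=\{\k\in(\CC^*)^m:|\k|=r\}$ and the set
\[\W_r=\{(\k,x)\in S_r\times(\CC^*)^n:F_\k(x)=0\}.\]
A \term{cluster} over $r$ is a connected component of $\W_r$. It is \term{bounded} if $\log|x|$ is bounded on it modulo $\row(A)$, and \term{nondegenerate} if the Jacobian of $F_\k$ has rank $s$ at all of its points.

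We call $r$ \term{regular} if the number of complex cosets in the zero set of $F_\k$ is the same for all $\k\in S_r$. Since $S_r$ is Zariski dense, this says that $\log r$ lies outside the amoeba of the \emph{discriminant}, by which we mean the set of $\k$ for which that number is not the generic one. In Example~\ref{ex:running}, $r$ is regular unless $\tau(r)\in\{125/4,32\}$.

Let $[m]=\rho_1\sqcup\dots\sqcup\rho_\theta$ be the partition into connected components of the column matroid of $C$, where $\rho_i$ has size $m_i$ and rank $s_i$. Let $\mu(C)$ be the value at $(0,1)$ of the Tutte polynomial of this matroid.

\begin{mainthm}[Theorems \ref{thm:count}, \ref{thm:toric} and \ref{thm:sharp}, and Corollary \ref{cor:bound}]\label{thmA}
Let $F=C(\k\circ x^M)$ be generically locally $\T_A$-toric, and let $r\in\RR^m_{>0}$.
\begin{enumerate}[label=(\roman*)]
\item (Counting clusters) There are at most $\mu(C)$ bounded clusters over $r$.
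\item (Toric splitting) For each bounded nondegenerate cluster over $r$ there is a binomial system
\[G=(\k\circ x^M)^U-\varepsilon,\qquad U\in\ZZ^{m\times s},\quad\varepsilon\in\{\pm1\}^s,\]
with the following property. For every $\k\in S_r$, the zeros of $F_\k$ in the cluster form as many complex cosets as the zeros of $G_\k$. For real $\k$, the same is true for the real cosets in each orthant, and there is at most one per orthant.
\item (Counting cosets) If $r$ is regular, then
\begin{equation}\label{eq:main}
\#\big(\VV_{>0}(F_r)/\T_A^{>0}\big)\ \le\ \mu(C)\ \le\ \prod_{i=1}^\theta\binom{m_i-1}{s_i}.
\end{equation}
For all sizes and ranks with $m_i>s_i\ge1$, both inequalities are equalities for some $F$ and some regular $r$.
\end{enumerate}
\end{mainthm}

The product in \eqref{eq:main} is Kushnirenko's number when each equation has its own parameters, and it is $\binom{n+k}{n}$ when $\theta=1$, $s=n$ and $m=n+k+1$.

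The closest earlier results concern degenerating parameters. Viro's method \cite{Stu} obtains zeros from the binomial systems attached to the mixed cells of a subdivision. Bihan \cite{Bih16} proved Kushnirenko's bound for the number of these cells, and Erg\"ur and de Wolff \cite{EdW} worked on the unbounded complement components of the discriminant amoeba that correspond to subdivisions. When all coefficients are independent parameters, the amoeba of the principal $A$-determinant has no further complement components \cite{PST}, so in that case part (iii) is essentially known.

Vertical systems behave differently. The amoeba can have other complement components, and in Example~\ref{ex:running} all multistationarity takes place in one of them. Degenerations of $\k$, which underlie the tropical root bounds of \cite{FHH}, do not see it. Our proof uses no degeneration, and part (i) holds inside the amoeba as well. Part (i) is in the spirit of the bounds on components of amoeba complements in \cite{FPT} and of amoeba intersections in \cite{JdW}, but it does not involve the exponents.

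We stress what we do not prove. We give no bound on the number of positive cosets in a degenerate cluster. Theorem~\ref{thmA} therefore falls short of a singly exponential fewnomial bound valid for all parameters. By the examples of \cite{Haas,WW}, \eqref{eq:main} itself is false without regularity.

In Sections~\ref{sec:gale} and~\ref{sec:clusters} we identify the clusters with the components of a real level set in an arrangement complement. In Section~\ref{sec:count} we show that compact components give independent classes in its top homology. In Section~\ref{sec:toric} the same argument with finite coefficients yields the binomial systems. Sharpness is proved in Section~\ref{sec:sharp}, and Section~\ref{sec:crn} treats reaction networks.

\subsection*{Notation and conventions}
Absolute values, logarithms and signs of vectors are taken componentwise. The $j$th entry of $x^M$ is the monomial whose exponent is the $j$th column of $M$. For $A\in\ZZ^{d\times n}$, we let $\T_A$ and $\T_A^{>0}$ be the images of $(\CC^*)^d$ and $\RR^d_{>0}$ under $t\mapsto t^A$. We write $\VV_{\CC^*}$ and $\VV_{>0}$ for zero sets in $(\CC^*)^n$ and $\RR_{>0}^n$, and $\row_\ZZ$ for the row lattice. A sublattice of $\ZZ^m$ is \emph{saturated} if the quotient by it is torsion free.

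\section{Vertically parametrized systems and Gale duality}\label{sec:gale}

Let $E\in\{0,1\}^{\theta\times m}$ have the indicator vectors of $\rho_1,\dots,\rho_\theta$ as rows, and let $\Mh\in\ZZ^{(n+\theta)\times m}$ be the Cayley matrix obtained by placing $E$ below $M$. Let the rows of $A\in\ZZ^{d\times n}$ be a basis of the toric invariance lattice of $F$. We assume $\ker(C)\cap(\CC^*)^m\ne\varnothing$, and use three facts from \cite[\S4--5]{FH}:
\begin{itemize}
\item $\ker(C)$ is the direct sum of its subspaces supported on the blocks $\rho_i$.
\item Projection to the first $n$ coordinates maps $\ker(\Mh^\top)$ isomorphically onto $\row(A)$.
\item $F$ is generically locally $\T_A$-toric if and only if $s+d=n$ and some $F_\k$ has a \term{nondegenerate} zero, that is, a zero at which the Jacobian has rank $s$.
\end{itemize}
From here until the end of Section~\ref{sec:toric}, $F$ is generically locally $\T_A$-toric. Then $\rk(\Mh)=s+\theta$. Put $k=m-s-\theta$, and let the columns of $B\in\ZZ^{m\times k}$ be a basis of $\ker_\ZZ(\Mh)$. Choose $j_i\in\rho_i$ for each $i$, and define
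\[X=\{p\in\ker(C)\cap(\CC^*)^m:p_{j_1}=\dots=p_{j_\theta}=1\},\qquad \Phi\colon X\to(\CC^*)^k,\quad p\mapsto p^B.\]
Thus $X$ is the complement of a hyperplane arrangement in a $k$-dimensional affine space.

The next lemma is a version of Gale duality \cite{BS}. Let $\I\subseteq(\CC^*)^m\times(\CC^*)^n$ be the set of pairs $(\k,x)$ with $F_\k(x)=0$, and let $g$ be the index of $\row_\ZZ(\Mh)$ in its saturation.

\begin{lemma}\label{lem:gale}
Write $y=(x,\lambda)\in(\CC^*)^n\times(\CC^*)^\theta$. The map
\[\Xi\colon X\times(\CC^*)^{n+\theta}\to\I,\qquad (p,y)\mapsto(p\circ y^{-\Mh},\,x)\]
is an isomorphism defined over $\RR$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item For fixed $\k$, the resulting map $x\mapsto p$ sends $\VV_{\CC^*}(F_\k)$ onto $\Phi^{-1}(\k^B)$, and each of its fibers consists of $g$ cosets of $\T_A$.
\item The zero $x$ is nondegenerate if and only if $d\Phi_p$ is invertible.
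\end{enumerate}
\end{lemma}

\begin{proof}
If $\k=p\circ y^{-\Mh}$, then $w:=\k\circ x^M=p\circ\lambda^{-E}$ lies in $\ker(C)$. The inverse of $\Xi$ is given by $\lambda_i=1/w_{j_i}$ and $p=w\circ\lambda^E$.

The image of the homomorphism $y\mapsto y^{\Mh}$ is the kernel of $u\mapsto u^B$. Its own kernel has $g$ components and projects injectively to $(\CC^*)^n$, with the identity component mapping onto $\T_A$. This gives (i).

For (ii), the Jacobian of $F_\k$ in logarithmic coordinates is $C\diag(w)M^\top$. Since $\ker(C)$ is stable under rescaling the blocks, the kernel of this matrix is $N=\{v:p\circ M^\top v\in\ker(C)\}$. In logarithmic coordinates we also have
\[\ker(d\Phi_p)=\{u\in\row_\CC(\Mh):p\circ u\in\ker(C),\ u_{j_1}=\dots=u_{j_\theta}=0\}.\]
Subtracting from $M^\top v$ its $j_i$th entry on each block $\rho_i$ defines a linear surjection $N\to\ker(d\Phi_p)$ with kernel $\row_\CC(A)$. Hence $\dim N=n-s+\dim\ker(d\Phi_p)$.
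\end{proof}

In particular, $\Phi$ is dominant and generically finite, and its noncritical points are dense in $X$. We also need the following classical facts about $X$.

\begin{proposition}\label{prop:OS}
For every field $\FF$, the space $H_k(X;\FF)$ has dimension $\mu(C)$, and the map
\[H_k(X;\FF)\to H_k((\CC^*)^m;\FF)=\textstyle\bigwedge^k\FF^m\]
is injective. Furthermore, $\mu(C)\le\prod_i\binom{m_i-1}{s_i}$.
\end{proposition}

\begin{proof}
By the theorems of Brieskorn and Orlik--Solomon \cite[Ch.~5]{OT}, $H^*(X;\ZZ)$ is torsion free and is generated as a ring by the classes of $\frac1{2\pi i}\,d\log p_j$. So the restriction map from the cohomology of $(\CC^*)^m$ is surjective over every field, and the map on homology is injective.

The product $X\times(\CC^*)^\theta$ is the complement of an essential central arrangement in $\ker(C)$, whose matroid is dual to the column matroid of $C$. Its top Betti number equals $b_k(X)$. It is also the value at $(1,0)$ of the Tutte polynomial of the dual matroid, which is $\mu(C)$.

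Finally, $\mu(C)$ counts the bases of the column matroid with internal activity zero. Such a basis has $s_i$ elements in $\rho_i$ and avoids the smallest element of $\rho_i$.
\end{proof}

\section{Clusters and cosets}\label{sec:clusters}

For $r\in\RR^m_{>0}$, let $T_r=\{c\in(\CC^*)^k:|c|=r^B\}$, which is the image of $S_r$ under $\k\mapsto\k^B$, and put
\[Y_r=\Phi^{-1}(T_r).\]
This is a closed semialgebraic subset of $X$, so it has finitely many connected components.

\begin{lemma}\label{lem:clusters}
The clusters over $r$ correspond under $\Xi$ to the connected components $Y$ of $Y_r$. A cluster is bounded if and only if $Y$ is compact, and it is nondegenerate if and only if $d\Phi$ is invertible along $Y$.
\end{lemma}

\begin{proof}
The point $\Xi(p,y)$ lies in $\W_r$ if and only if
\begin{equation}\label{eq:moduli}
\log|p|-\log r=\Mh^\top\log|y|.
\end{equation}
This can be solved for $\log|y|$ precisely when $p\in Y_r$, and the solution is unique modulo $\ker(\Mh^\top)$. Hence $\W_r\cong Y_r\times(S^1)^{n+\theta}\times\RR^d$, which gives the correspondence.

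The entries $j_1,\dots,j_\theta$ of \eqref{eq:moduli} express $\log|\lambda|$ as an affine function of $\log|x|$. So $\log|x|$ is bounded modulo $\row(A)$ if and only if $\log|p|$ is bounded. As $Y$ is closed in $(\CC^*)^m$, this means that $Y$ is compact. The last claim is Lemma~\ref{lem:gale}(ii).
\end{proof}

A bounded cluster is present for every choice of phases.

\begin{proposition}
For every $\k\in S_r$, the zeros of $F_\k$ in a bounded cluster over $r$ form a finite nonempty union of $\T_A$-cosets.
\end{proposition}

\begin{proof}
Let $Y$ be the corresponding compact component. Its intersection with a fiber of $\Phi$ is a compact union of connected components of an affine variety, hence finite. A holomorphic map between manifolds of equal dimension is open near an isolated point of a fiber. Therefore $\Phi(Y)$ is open and closed in $T_r$, and so it equals $T_r$. Now apply Lemma~\ref{lem:gale}(i).
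\end{proof}

\begin{proposition}\label{prop:regular}
The vector $r$ is regular if and only if all clusters over $r$ are bounded and nondegenerate.
\end{proposition}

\begin{proof}
If all clusters are bounded and nondegenerate, then $Y_r\to T_r$ is a finite covering, and $r$ is regular by Lemma~\ref{lem:gale}(i).

Conversely, let $r$ be regular. Since $T_r$ is Zariski dense, every $c\in T_r$ has exactly $D=\deg\Phi$ preimages. The local degrees at these points are positive and sum to at most $D$, so $\Phi$ is a local biholomorphism at each of them. Choose disjoint neighborhoods $O_1,\dots,O_D$ of the preimages that map biholomorphically onto a ball $O$ around $c$. Each $O_i$ is the image of a continuous section, so it is closed in $\Phi^{-1}(O)$. The rest of $\Phi^{-1}(O)$ is therefore open. It must be empty, as otherwise a generic fiber would have more than $D$ points. Hence $Y_r\to T_r$ is a finite covering along which $d\Phi$ is invertible.
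\end{proof}

Boundedness is often automatic.

\begin{proposition}\label{prop:bounded}
If there is an unbounded cluster, then some $u\in\row(\Mh)\setminus\row(E)$ attains its maximum over $\supp(v)$ at least twice, for every nonzero $v\in\row(C)$. In particular, all clusters are bounded when $s=n$, $\theta=1$, and all maximal minors of $C$ and of $\Mh$ are nonzero.
\end{proposition}

\begin{proof}
Let $u$ be a limit of $\log|p|/\|\log|p|\|$ along an unbounded sequence in $Y_r$. By \eqref{eq:moduli}, $u\in\row(\Mh)$. Since $u\ne0$ and $u_{j_i}=0$ for all $i$, we have $u\notin\row(E)$. No single term can dominate the sum $\sum_jv_jp_j=0$, which gives the first claim.

In the special case, every set of $m-n+1$ indices is the support of a vector in $\row(C)$. Sort the entries of $u$ decreasingly, and take the first index together with the last $m-n$. It follows that the $n+1$ largest entries of $u$ are equal. The corresponding columns of $\Mh$ are independent, so $u$ is constant. This is a contradiction.
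\end{proof}

\section{Counting the bounded clusters}\label{sec:count}

The set $Y_r$ is cut out by $k$ pluriharmonic functions on a manifold of complex dimension $k$, so one expects its compact components to be cycles of the middle dimension. To show that they are independent, we use the Morse-theoretic argument of Andreotti and Frankel \cite[\S7]{Mil}. The lemma below is an instance of the homological property of Runge pairs in \cite{AN}.

Write $\Psi=\log|\Phi|\colon X\to\RR^k$ and $b=\log r^B$, so that $Y_r=\Psi^{-1}(b)$.

\begin{lemma}\label{lem:runge}
Let $Y_1,\dots,Y_N$ be distinct compact components of $Y_r$. Let $O_1,\dots,O_N$ be open neighborhoods of them with disjoint compact closures, such that $\overline{O_i}\cap Y_r=Y_i$. Then there are compact neighborhoods $V_i\subseteq O_i$ of the $Y_i$ such that, for every field $\FF$, the map
\[\bigoplus_{i=1}^NH_k(V_i;\FF)\to H_k(X;\FF)\]
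is injective.
\end{lemma}

\begin{proof}
The function $h=\|\Psi-b\|^2$ is plurisubharmonic, being a sum of squares of pluriharmonic functions. Choose $\delta>0$ such that $h\ge\delta$ on the boundary of every $O_i$. Let $\iota\colon X\to\CC^{2m}$ be the closed embedding $p\mapsto(p,p^{-1})$. Choose $\epsilon>0$ so that $\epsilon\|\iota-a\|^2<\delta/2$ on $\bigcup_iY_i$ whenever $\|a\|\le1$. By Sard's theorem, we can take such an $a$ for which
\[f=h+\epsilon\|\iota-a\|^2\]
is a Morse function. It is proper, nonnegative and strictly plurisubharmonic.

At a critical point, the Hessian $H$ of $f$ satisfies $H(v,v)+H(iv,iv)>0$ for $v\neq0$. So a real subspace on which $H$ is negative definite contains no complex line, and the index is at most $k$.

Let $c\in(\delta/2,\delta)$ be a regular value of $f$, and let $V=\{f\le c\}$. Up to homotopy, $X$ is obtained from $V$ by attaching cells of dimension at most $k$ \cite[\S3]{Mil}. Hence $H_{k+1}(X,V;\FF)=0$, and $H_k(V;\FF)\to H_k(X;\FF)$ is injective. The set $V$ contains every $Y_i$ in its interior and misses the boundaries of the $O_i$. So the sets $V_i=V\cap O_i$ are disjoint unions of components of $V$, and the claim follows.
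\end{proof}

\begin{theorem}\label{thm:count}
For every $r\in\RR^m_{>0}$, there are at most $\mu(C)$ bounded clusters over $r$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:runge} to all compact components of $Y_r$. By Proposition~\ref{prop:OS}, it is enough to show that $H_k(V_i;\RR)\ne0$ for each $i$. As $Y_i$ may be singular, we use a nearby level set.

On the compact set $\overline{O_i}\setminus\operatorname{int}V_i$, the function $\|\Psi-b\|$ is bounded below by some $\delta'>0$. The noncritical points of $\Phi$ in $O_i$ with $\|\Psi-b\|<\delta'$ form a nonempty open set on which $\Psi$ is a submersion. Its image is open, so by Sard's theorem it contains a regular value $b'$ of $\Psi$. Then $Z=\Psi^{-1}(b')\cap O_i$ is a closed $k$-dimensional manifold in $V_i$, and it contains a noncritical point of $\Phi$.

Consider the closed form $\eta=d\arg\Phi_1\wedge\dots\wedge d\arg\Phi_k$ on $X$. The form
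\[d\Psi_1\wedge\dots\wedge d\Psi_k\wedge\eta\]
is the pullback of a volume form on $(\CC^*)^k$ under the holomorphic map $\Phi$. Hence it does not change sign, and it vanishes exactly at the critical points of $\Phi$. Orient $Z$ as a regular level set of $\Psi$. Then $\eta|_Z$ does not change sign and is not identically zero. So $\int_Z\eta\ne0$, and $[Z]\ne0$ in $H_k(V_i;\RR)$.
\end{proof}

\section{Nondegenerate clusters are toric}\label{sec:toric}

Let $Y$ be the component of $Y_r$ that corresponds to a bounded nondegenerate cluster. Then $\Phi\colon Y\to T_r$ is a connected finite covering, so $Y$ is a smooth $k$-dimensional torus. Recording the winding numbers of $p_1,\dots,p_m$ along a loop defines a homomorphism
\[\omega\colon H_1(Y;\ZZ)\to\ZZ^m.\]
Its image $\Gamma$ plays a role similar to that of the order of a complement component of an amoeba \cite{FPT}.

\begin{lemma}\label{lem:saturated}
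The map $\omega$ is injective and $\Gamma$ is saturated. Distinct bounded nondegenerate clusters over $r$ have distinct lattices $\Gamma$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:runge} to all such components $Y_i$, with tubular neighborhoods $O_i$. Since $V_i$ retracts onto $Y_i$, the class $[Y_i]$ is nonzero in $H_k(V_i;\FF)$. By Lemma~\ref{lem:runge} and Proposition~\ref{prop:OS}, the images of these classes in $\bigwedge^k\FF^m$ are linearly independent, for every field $\FF$.

If $e_1,\dots,e_k$ is a basis of $H_1(Y;\ZZ)$, then the image of $[Y]$ is $\pm\,\omega(e_1)\wedge\dots\wedge\omega(e_k)$. So the vectors $\omega(e_i)$ are independent modulo every prime, which is the first claim. Two components with the same lattice would have proportional classes, which gives the second.
\end{proof}

\begin{lemma}\label{lem:real}
The torus $Y$ has exactly $2^k$ real points. Their sign vectors are distinct and form a coset of $(-1)^\Gamma=\{((-1)^{\gamma_j})_j:\gamma\in\Gamma\}$ in $\{\pm1\}^m$.
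\end{lemma}

\begin{proof}
Complex conjugation preserves $X$ and $Y_r$, because $C$ is real. It maps $Y$ to a compact nondegenerate component with lattice $-\Gamma=\Gamma$. By Lemma~\ref{lem:saturated}, this component is $Y$.

Lifting $\arg\Phi$ identifies $Y$ with $\RR^k/\Lambda$, for a lattice $\Lambda\cong H_1(Y;\ZZ)$. Conjugation changes the sign of $d\arg\Phi$, so it acts by $\phi\mapsto c-\phi$ for some $c\in\RR^k$. Its fixed points are the $2^k$ classes of $(c+e)/2$, for $e\in\Lambda/2\Lambda$.

Let $p^0$ and $p^e$ be the points given by $c/2$ and $(c+e)/2$. The straight path from $p^0$ to $p^e$, followed by its conjugate in reverse, is a loop of class $e$. Both halves contribute equally to the change of $\arg p_j$, so the first half contributes $\pi\,\omega(e)_j$. Therefore
\[\sign(p^e)=\sign(p^0)\circ(-1)^{\omega(e)}.\]
These vectors are distinct for distinct $e\in\Lambda/2\Lambda$, since $\omega$ is injective modulo $2$.
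\end{proof}

The lattice $\Gamma$ is contained in $\{u\in\ZZ^m:u_{j_1}=\dots=u_{j_\theta}=0\}$, which is a complement of $\row_\ZZ(E)$ in $\ZZ^m$. Hence $\widehat\Gamma=\Gamma\oplus\row_\ZZ(E)$ is saturated of rank $m-s$. Choose $U\in\ZZ^{m\times s}$ such that $U^\top\colon\ZZ^m\to\ZZ^s$ is surjective with kernel $\widehat\Gamma$. With $p^0$ a real point of $Y$, define
\begin{equation}\label{eq:binomial}
G=(\k\circ x^M)^U-\varepsilon,\qquad\varepsilon=\sign(p^0)^U.
\end{equation}

\begin{theorem}\label{thm:toric}
Consider a bounded nondegenerate cluster over $r$, with binomial system \eqref{eq:binomial}, and let $\k\in S_r$.
\begin{enumerate}[label=(\roman*)]
\item The zeros of $F_\k$ in the cluster form $[\ZZ^s:\row_\ZZ(MU)]$ cosets of $\T_A$.
\item Let $\k$ be real and $\sigma\in\{\pm1\}^n$. The real zeros of $F_\k$ of sign $\sigma$ in the cluster form one $\T_A^{>0}$-coset if $(\sign(\k)\circ\sigma^M)^U=\varepsilon$, and there are none otherwise.
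\end{enumerate}
The same two statements hold for the zeros of $G_\k$.
\end{theorem}

\begin{proof}
(i) The covering $Y\to T_r$ has degree $[\ZZ^k:B^\top\Gamma]$. The map $B^\top\colon\ZZ^m\to\ZZ^k$ is surjective, it is injective on $\Gamma$, and its kernel is the saturation of $\row_\ZZ(\Mh)$. By Lemma~\ref{lem:gale}(i), the number of cosets is
\[g\,[\ZZ^k:B^\top\Gamma]=[\ZZ^m:\Gamma+\row_\ZZ(\Mh)]=[\ZZ^m:\widehat\Gamma+\row_\ZZ(M)]=[\ZZ^s:\row_\ZZ(MU)].\]

(ii) A real zero of sign $\sigma$ in the cluster comes from a real pair $(p,y)$ with $p\in Y$ and
\[\sign(p)=\sign(\k)\circ\sigma^M\circ\sign(\lambda)^E.\]
The normalization $p_{j_i}=1$ determines $\sign(\lambda)$, and hence $\sign(p)$. By Lemma~\ref{lem:real}, there is at most one such $p$. It exists precisely when $\sign(\k)\circ\sigma^M$ lies in
\[\sign(p^0)\circ(-1)^{\widehat\Gamma}=\{\nu\in\{\pm1\}^m:\nu^U=\varepsilon\},\]
where the equality holds because $U^\top$ is surjective with kernel $\widehat\Gamma$. Given $p$, the solutions of \eqref{eq:moduli} yield exactly one $\T_A^{>0}$-coset of values of $|x|$.

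Finally, $MU$ has rank $s$ by (i), and $AMU=0$ because $\row(AM)\subseteq\row(E)$. Thus the left kernel of $MU$ is $\row(A)$, and the statements for $G_\k$ follow by solving $x^{MU}=\varepsilon\circ\k^{-U}$.
\end{proof}

\begin{corollary}\label{cor:bound}
Let $\k\in(\RR^*)^m$. At most $\mu(C)$ of the $\T_A^{>0}$-cosets in $\VV_{>0}(F_\k)$ lie in bounded nondegenerate clusters. If $|\k|$ is regular, then $\#(\VV_{>0}(F_\k)/\T_A^{>0})\le\mu(C)$.
\end{corollary}

\begin{proof}
Combine Theorems~\ref{thm:count} and~\ref{thm:toric} with Proposition~\ref{prop:regular}.
\end{proof}

\begin{example}
In Example~\ref{ex:running}, we have $X=\{(1,z,1+z,10+z):z\neq 0,-1,-10\}$ and $\mu(C)=3$. For $125/4<\tau<32$, the three positive zeros lie on three different circles of $Y_r$. These circles meet the real axis again in $(-1,0)$, $(-10,-1)$ and $(-\infty,-10)$. So their lattices are generated by
\[(0,1,0,0),\qquad(0,1,1,0),\qquad(0,1,1,1).\]
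With $w=\k\circ x^M$, the binomial systems are
\[w_1=w_3=w_4,\qquad\quad w_1=w_4,\ \ w_2=w_3,\qquad\quad w_2=w_3=w_4.\]
Up to constants, the first and third are initial degenerations of $F$. The second is not, since its circle has two punctures of $X$ on each side.
\end{example}

\begin{remark}
If $k=1$, then $r$ is regular except for finitely many values of $r^B$. Nondegenerate positive zeros survive small changes of $r$, so in this case \eqref{eq:main} bounds the nondegenerate positive cosets for all parameters. This recovers Bihan's bound $n+1$ for systems supported on circuits \cite{Bih07}.
\end{remark}

\section{Sharpness}\label{sec:sharp}

The systems below were constructed by Bihan \cite{Bih26}, who showed that they have $\binom{m-1}{n}$ positive zeros. We give the construction in a form that also shows that the parameters are regular.

\begin{theorem}\label{thm:sharp}
Let $m_i>s_i\ge1$ for $i\in[\theta]$. There are a generically locally toric system whose matroid components have these sizes and ranks, and a regular $r$, for which equality holds throughout \eqref{eq:main}.
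\end{theorem}

\begin{proof}
By combining systems in disjoint sets of variables, we may assume $\theta=1$. Put $n=s_1$ and $m=m_1$. For an integer $N\ge2$ and $l\in[n]$, let $Q_l=N^{m^l}$ and $q_l=Q_l/N$. For $0\le j\le m-1$, let $a_j=(Q_1^j,\dots,Q_n^j)$. For $0<t<1$, consider
\[F_i=\sum_{j=0}^{m-1}(-t^{-q_i})^j\,\k_jx^{a_j},\qquad i\in[n].\]
Up to the signs of columns, $C$ and $\Mh$ are Vandermonde matrices with distinct positive nodes. By Descartes' rule, all their maximal minors are nonzero. In particular, $\theta=1$, $d=0$ and $\mu(C)=\binom{m-1}{n}$. We take $r=(1,\dots,1)$.

Fix $K=\{k_1<\dots<k_n\}\subseteq[m-1]$. The matrix with entries $(q_l/q_i)\,Q_l^{k_i-k_l}$ has ones on the diagonal, and its other entries lie in $(0,1/N]$. So for large $N$ it is invertible, and there are $c_1,\dots,c_n>0$ such that
\[\chi(j)=\sum_{l=1}^nc_l\,q_l\,Q_l^{j-k_l}\quad\text{satisfies}\quad\chi(k_i)=q_i\ \text{ for all }i\in[n].\]
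Fix one $N$ that works for all $K$. The function $\chi$ is strictly increasing, and $\chi(j)=\langle a_j-a_{j-1},u_K\rangle$ for some $u_K\in\RR^n$. Hence $\langle a_j,u_K\rangle-jq_i$ is minimal exactly at $j=k_i-1$ and $j=k_i$. In particular, $u_K$ determines $K$.

Substitute $x=t^{u_K}\circ\xi$, and divide each equation by a sign, a power of $t$ and a monomial. As $t\to0$, the system converges, together with its derivatives and uniformly on compact sets, to
\[\k_{k_i-1}-\k_{k_i}\,\xi^{a_{k_i}-a_{k_i-1}},\qquad i\in[n].\]
The exponents here are linearly independent, by the invertibility above. So for $\k\in S_r$, all zeros of the limit system are nondegenerate and satisfy $|\xi_l|=1$ for all $l$.

It follows that for small $t$ and all $\k\in S_r$, every zero of $F_\k$ in the region $\frac12\le|\xi_l|\le2$, $l\in[n]$, is nondegenerate and lies in the interior of the region. These zeros therefore form a union of bounded nondegenerate clusters. By the implicit function theorem at $\xi=(1,\dots,1)$, they include a positive zero of $F_r$.

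For small $t$, the regions for different $K$ are disjoint in the $x$-coordinates. We thus obtain $\binom{m-1}{n}$ bounded nondegenerate clusters, each containing a positive zero. By Proposition~\ref{prop:bounded} and Theorem~\ref{thm:count}, there are no other clusters. So $r$ is regular by Proposition~\ref{prop:regular}.
\end{proof}

\section{Consequences for reaction networks}\label{sec:crn}

\subsection{Multistationarity}
Let $F=C(\k\circ x^M)$ be the steady state system of a mass-action network with $n$ species and rank $s$, and let $L\in\RR^{(n-s)\times n}$ be a matrix of conservation laws. The positive steady states with total amounts $b$ are the positive zeros of
\[H_{\k,b}=(F_\k,\ Lx-b).\]
The next bound does not require $F$ to be locally toric, and it depends only on the stoichiometry and the choice of $L$.

\begin{proposition}
Let $\k\in\RR^m_{>0}$ and $b\in(\RR^*)^{n-s}$. Suppose that $\#\VV_{\CC^*}(H_{\k',b'})$ is finite and takes the same value for all complex $(\k',b')$ with $|\k'|=\k$ and $|b'|=|b|$. Then
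\[\#\VV_{>0}(H_{\k,b})\le\mu(C)\,\mu\big([\,L\mid-I\,]\big).\]
\end{proposition}

\begin{proof}
The system $\widetilde H=(F_{\k'},\ L(h\circ x)-b')$ is vertical in the parameters $(\k',h,b')$. Its coefficient matrix is block diagonal, with blocks $C$ and $[\,L\mid-I\,]$. If all $|h_i|=1$, then $x\mapsto h\circ x$ maps its zeros bijectively to those of $H$ at $(\k'\circ h^{-M},b')$. So $\widetilde H$ has a constant finite number of zeros on the phase torus through $(\k,(1,\dots,1),b)$.

If this number is zero, there is nothing to prove. Otherwise, by Zariski density of the phase torus, the generic zero set of the square system $\widetilde H$ is finite and nonempty. Its invariance lattice is then trivial, and it has a nondegenerate zero by \cite[\S2]{FH}. Corollary~\ref{cor:bound} applies, and the Tutte polynomial is multiplicative on direct sums.
\end{proof}

\subsection{Network reduction}
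Cosets are often easier to count after removing intermediates \cite{FW}. We end by showing that, for single-input intermediates, this loses no information.

An \term{intermediate} is a species $Z$ that occurs only as the complex $Z$ itself, and lies on a walk
\begin{equation}\label{eq:walk}
c\to Z_1\to\dots\to Z_\ell\to c'
\end{equation}
whose inner vertices are intermediates and whose end complexes are free of intermediates. It is \term{single-input} if all such walks start at the same complex $c(Z)$. The reduced network has a reaction $c\to c'$, for $c\ne c'$, whenever there is a walk \eqref{eq:walk} with $\ell\ge0$.

Suppose all intermediates are single-input. Then their steady state equations have a unique solution $x_Z=\psi_Z(\k)\,x^{c(Z)}$ \cite{FW}, and the reduced network acquires the rate constants
\[\varphi(\k)_{c\to c'}=\k_{c\to c'}+\sum_{c(Z)=c}\k_{Z\to c'}\,\psi_Z(\k),\]
where absent reactions have rate constant zero. Feliu and Henriksson showed that the positive cosets for $\k$ are in bijection with those of the reduced network for $\varphi(\k)$, and conjectured the following \cite[\S7.3]{FH}.

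\begin{proposition}
If all intermediates are single-input, then every positive vector of rate constants of the reduced network equals $\varphi(\k)$ for some positive $\k$. In particular, the two networks attain the same numbers of positive cosets.
\end{proposition}

\begin{proof}
Let $\tilde\k$ be the given vector. Choose finitely many walks \eqref{eq:walk}, with $\ell\ge0$, that together use every reaction of the network and realize every reaction of the reduced network. Give them positive weights such that, for $c\ne c'$, the walks from $c$ to $c'$ have total weight $\tilde\k_{c\to c'}$. For each reaction $e$, let $\k_e>0$ be the total weight of the walks through $e$, counted with multiplicity.

Set $x_Z=x^{c(Z)}$ for every intermediate $Z$. Each reaction $e$ into or out of $Z$ then has rate $\k_e\,x^{c(Z)}$, because its source is $c(Z)$ or an intermediate with input $c(Z)$. Every walk leaves $Z$ as often as it enters, so the steady state equation of $Z$ holds. By uniqueness, $\psi_Z(\k)=1$ for all $Z$. Grouping the walks from $c$ to $c'$ by their last reaction now gives $\varphi(\k)_{c\to c'}=\tilde\k_{c\to c'}$.
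\end{proof}

\end{document}
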